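# Specific Heat Maxima and the Widom Line for Any Slope of the Liquid-Liquid Coexistence Line

Claude

*Autonomous unpublished manuscript*

## Abstract

When the coexistence line of a liquid-liquid phase transition is nearly horizontal, the maxima of the specific heat $C_P$ no longer mark the Widom line. We determine how this failure sets in and how it can be avoided. For a small slope $s$, the line of $C_P$ maxima leaves the Widom line and turns back at a reduced temperature $\mathcal A|s|^{1/(\beta+\gamma-1)}$, with a universal amplitude $\mathcal A$. We derive this law within complete scaling, for any scaling function that has no supercritical $C_P$ extremum at zero slope. For the linear scaling theory we prove that property, obtain the whole locus in closed form, count the maxima on every isobar, and find $\mathcal A\approx2.0$. We then give a thermodynamic construction of the Widom line that works for every slope. It is exact in the linear scaling theory. In an asymmetric fluid its error in pressure at reduced temperature $t$ is of order $t^{3.0}$, compared with $t^{1.89}$ for the isothermal compressibility maxima and $t^{2.13}$ for the best modified-susceptibility locus.

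## I. INTRODUCTION

A liquid-liquid critical point (LLCP), such as the one proposed for water [1], is often hidden by crystallization. It is therefore sought from the one-phase side by following the Widom line, the locus of maximum correlation length, which in scaling theory is the line of zero ordering field [2]. In practice this line is replaced by a locus of maxima of the isobaric specific heat $C_P$, the thermal expansion coefficient $\alpha_P$, or the compressibility $K_T$.

The Jagla model [3] allows this replacement to be tested, because the slope of its coexistence line can be tuned to zero [4]. Luo et al. [5] found, from simulations and from plots of the linear scaling theory [6], that at zero slope $C_P$ has no maximum above $T_c$ and the $K_T$ maxima form two symmetric lines. They proposed the maxima of $K_T$ along isotherms as the best substitute. A later study [7] examined how fast the loci converge to the Widom line, and showed that near zero slope the $C_P$ maxima follow the coexistence line instead.

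More recent work concerns pairs of supercritical crossover lines [8] and their asymmetric corrections [9]. Xu and Baggioli [10] showed that such lines depend on the probing path and on the analytic background. They identified the scaled path slope used below, noted that at nonzero slope only one branch reaches the critical point, and solved the susceptibility loci of Landau theory by solving for the path parameter. We use the same device. For asymmetric fluids, the most accurate loci of this kind known to us are the modified-susceptibility loci of Kim, Fisher, and Orkoulas [11].

Here we obtain the full crossover between finite and zero slope, and a way of locating the Widom line that is more accurate than these loci. All results are derived from the scaling hypothesis, and we report no simulations. Section II states the model. Section III derives the properties of the loci that hold for a general scaling function. Section IV solves the linear scaling theory, Sec. V constructs the Widom line, and Sec. VI summarizes the results.

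## II. MODEL

Let $\mu(T,P)$ be the molar Gibbs energy, and define

$$t=\frac{T-T_c}{T_c},\quad p=\frac{P-P_c}{\rho_cRT_c},\quad g=-\frac{\mu-\mu_c-V_c(P-P_c)+S_c(T-T_c)}{RT_c}.\tag{1}$$

Then $C_P/T$, $V\alpha_P$, and $VK_T$ are proportional to $g_{tt}$, $-g_{tp}$, and $g_{pp}$. In complete scaling [11] there are three analytic fields,

$$h_1=p-st+jg+O_2,\qquad h_2=t+cp+lg+O_2,\qquad h_3=g+O_2,\tag{2}$$

where $O_2$ denotes terms of second and higher order in $t,p,g$. The equilibrium states satisfy

$$h_3=\psi(h_1,h_2)+R_e(h_1,h_2)+R_o(h_1,h_2).\tag{3}$$

The slope of the coexistence line at the LLCP is $s$, and the Widom line is $h_1=0$, $h_2>0$. The coefficients $c$ and $j$ describe field mixing and pressure mixing. The terms $O_2$ contain the curvature of the coexistence line and the analytic background.

The function $\psi$ is even in $h_1$, is analytic away from the half-line $h_1=0$, $h_2\le0$, and obeys

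$$\psi(\lambda^\Delta h_1,\lambda h_2)=\lambda^{2-\alpha}\psi(h_1,h_2),\qquad\Delta=\beta+\gamma=2-\alpha-\beta.\tag{4}$$

As in Ref. [5], we take $\alpha=0.109$, $\beta=0.326$, and $\gamma=1.239$. Subscripts on $\psi$ denote derivatives. For $h_2\ge0$, away from the LLCP, we assume

$$\psi_{11}>0,\quad\psi_{22}>0,\qquad\text{and, for }h_1>0,\qquad\psi_{12}<0,\quad\psi_{111}<0.\tag{5}$$

These are the strict forms of stability and of the Griffiths and Griffiths-Hurst-Sherman inequalities [12].

The corrections $R_e$ and $R_o$ are even and odd in $h_1$. With $\varrho=|h_1|^{1/\Delta}+|h_2|$, they are of order $\varrho^{2-\alpha+\theta_4}$ and $\varrho^{2-\alpha+\theta_5}$, and each derivative $\partial_1$ or $\partial_2$ lowers the power by $\Delta$ or $1$. Here $\theta_4\approx0.52$ and $\theta_5\approx1.44$ [13]. We use only $\beta<\theta_4$ and $\beta<\theta_5<\Delta$. When $s$ is varied, all coefficients and bounds are taken to be uniform in $s$, and $1+sc$ stays above a positive constant.

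Let $\psi_1=B|h_2|^\beta$ on the coexistence line and $\psi_{11}=\Gamma h_2^{-\gamma}$ on the Widom line. Except in Sec. IV, we rescale $p$ and $g$ so that $B=\Gamma=1$. Then $\psi$ is universal, and

$$s=\frac{\Gamma}{B}\,\frac{1}{\rho_cR}\left(\frac{dP}{dT}\right)_c .\tag{6}$$

## III. SCALING RESULTS

### A. Coexistence line

We first show that the slope sets the scale on which the loci are seen. Let $k$ be the coefficient of $t^2$ in $h_3$, and put

$$t=\lambda t',\quad p=\lambda^\Delta p',\quad s=\lambda^{\Delta-1}s',\quad g+kt^2=\lambda^{2-\alpha}g'.$$

For bounded primed variables, Eq. (2) gives

$$\frac{h_1}{\lambda^{\Delta}}=p'-s't'+O(\lambda^\beta),\quad\frac{h_2}{\lambda}=t'+O(\lambda^{\Delta-1}),\quad\frac{h_3}{\lambda^{2-\alpha}}=g'+O(\lambda^{1-\beta}).$$

The three errors come from the terms $jg$, $cp$, and $tp$. The term $t^2$ in $h_1$ is smaller, of order $\lambda^{\alpha+\beta}$. The exponent $\beta$ is the smallest of these and is less than $\theta_4$ and $\theta_5$. The implicit function theorem therefore gives

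$$g'=\psi(p'-s't',t')+O(\lambda^\beta).\tag{7}$$

This holds together with derivatives, uniformly on compact sets that avoid the coexistence line and the LLCP.

The prefactors $T$ and $1/V$ in the response functions add errors of order $\lambda$ and $\lambda^\beta$. Hence the extrema of $K_T$, $\alpha_P$, and $C_P$ along isobars are the zeros of $F_n+O(\lambda^\beta)$ for $n=1,2,3$, where, in scaled variables,

$$F_n=(\partial_2-s\partial_1)^n\partial_1^{3-n}\psi .\tag{8}$$

Reversing the sign of $s$ reflects the loci in $h_1=0$, so we take $s>0$. The choice $\lambda=\varepsilon\equiv s^{1/(\Delta-1)}$ makes $s'=1$. All small slopes thus give the same limiting diagram, on the temperature scale $\varepsilon$ and the pressure scale $s\varepsilon$.

### B. Loci of extrema

#### 1. Order of the three loci

Consider a scaling ray $h_1=xh_2^\Delta$ with $x>0$ and $h_2>0$. We find that it meets each locus $F_n=0$ at most once. Going outward from the LLCP, the order is $C_P$, $\alpha_P$, $K_T$. The three loci therefore never cross in this quadrant.

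To show this, put $(a_0,a_1,a_2,a_3)=(\psi_{222},-\psi_{122},\psi_{112},-\psi_{111})$, so that

$$F_1=a_2+a_3s,\quad-F_2=a_1+2a_2s+a_3s^2,\quad F_3=a_0+3a_1s+3a_2s^2+a_3s^3 .$$

Euler's identity for the homogeneous functions $\psi_{12}$ and $\psi_{22}$, with Eq. (5), gives

$$\Delta h_1a_2-h_2a_1=(\beta-1)\psi_{12}>0,\qquad h_2a_0-\Delta h_1a_1=-\alpha\psi_{22}<0.\tag{9}$$

Thus $a_2\le0$ implies $a_1<0$, and $a_1\le0$ implies $a_0<0$. At $h_2=0$ both $a_1$ and $a_2$ are positive. Since $a_3>0$, the sequence $a_0,\dots,a_3$ changes sign at most once.

By Descartes' rule, each of the three polynomials has one simple positive root $s_n$ if its constant term is negative, and no positive root otherwise. Each polynomial increases through its root, and is a positive multiple of the derivative of the next. Hence $s_1<s_2<s_3$ whenever these roots exist. By homogeneity $s_n=h_2^{\Delta-1}\sigma_n(x)$, so the $n$th locus is

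$$h_2=\varepsilon\,\sigma_n(x)^{-1/(\Delta-1)},\qquad h_1=xh_2^\Delta .\tag{10}$$

This proves the stated order.

#### 2. Reach of the $C_P$ maxima

The zero-slope finding of Ref. [5] can be written as

$$\psi_{222}<0\quad\text{for all }h_2\ge0\text{ away from the LLCP}.\tag{Z}$$

We prove (Z) for the linear scaling theory in Sec. IV. For other scaling functions it is a hypothesis, and it does not follow from the Clapeyron equation. In the two-dimensional Ising model, for example, the free energy contains a term $0.0164\,M^3|h|^{-8/15}$ with $M\propto T_c-T$ [14]. There $\psi_{222}>0$ on the critical isotherm, and the zero-slope maxima lie above $T_c$.

Let $T_{\max}$ be the highest temperature of a $C_P$ extremum on the side $h_1>0$, within a small fixed neighborhood of the LLCP. If (Z) holds, then as $s\to0$

$$\frac{T_{\max}-T_c}{T_c}=\mathcal A\,s^{1/(\Delta-1)}\left[1+O\!\left(s^{\beta/(\Delta-1)}\right)\right],\qquad\mathcal A=\Big[\min_x\sigma_3(x)\Big]^{-1/(\Delta-1)}.\tag{11}$$

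The two exponents are $1.77$ and $0.58$, and $\mathcal A$ is universal.

We begin with the limiting curve. By (Z), $\sigma_3(x)$ exists for every $x>0$. On the Widom line $F_3=\psi_{222}+3s^2\psi_{112}<0$ for every $s$, so $\sigma_3\to\infty$ as $x\to0$. The root $s_3$ is finite and positive at $(h_1,h_2)=(1,0)$, so $\sigma_3$ grows as $x^{(\Delta-1)/\Delta}$ when $x\to\infty$. Hence $\sigma_3$ has a positive minimum. The curve (10) leaves the LLCP along the Widom line, reaches $h_2=\mathcal A\varepsilon$, and returns to $h_2=0$ at a higher pressure.

For the fluid of Eq. (3), fix a large constant $\Lambda$ and divide the states with $t\ge0$ into three regions.

(a) For $\varrho\le\varepsilon/\Lambda$ we have $t=O(\varrho)$, which is below $\mathcal A\varepsilon/2$.

(b) For $\varrho\ge\Lambda\varepsilon$, take $\lambda=\varrho$ in Eq. (7). Then $s'\le\Lambda^{1-\Delta}$, and $\partial C_P/\partial t$ has the sign of $\psi_{222}+O(\Lambda^{1-\Delta})+O(\varrho^\beta)$. By (Z) and compactness this is negative, so there is no extremum.

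(c) The remaining region is compact on the scale $\lambda=\varepsilon$. Because $s_3$ is a simple root, $F_3$ has a strictly negative derivative along the scaling rays where it vanishes. The zeros of $F_3+O(\varepsilon^\beta)$ and those of $F_3$ are therefore within $O(\varepsilon^\beta)$ of each other.

This gives Eq. (11). At a highest point of the limiting curve $\partial_1F_3=0$ and $\partial_2F_3<0$, so the extremum there is a maximum along the isobar.

## IV. EXACT SOLUTION OF THE LINEAR SCALING THEORY

The theory of Refs. [5-7] keeps only $g=\psi(h_1,h_2)$, with $h_1=p-st$ and $h_2=t+cp$. The isobars are the lines $h_1+sh_2=(1+sc)p$. The extrema of $C_P/T$ are then exactly the zeros of $F_3$, for any $s$ and $c$. In suitable units $\psi$ is given by the linear model [15],

$$h_1=r^\Delta\theta(1-q),\quad h_2=r(1-b^2q),\quad m\equiv\psi_1=r^\beta\theta,\quad q\equiv\theta^2\le1.\tag{12}$$

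We use the constants

$$b^2=\frac{\gamma-2\beta}{\gamma(1-2\beta)}=1.36141,\quad e=1-\frac{2\beta}{\gamma}=0.47377,\quad\kappa=2\gamma b^2-3=0.37356 .$$

### A. Isobaric specific heat $C_P$

For $s>0$ the extrema of $C_P/T$ are exactly the points

$$r^{\Delta-1}=\frac{s\theta}{N},\qquad N=(1+\kappa q)X-\gamma q,\qquad q=\frac{3X^2[\gamma-(1+\kappa)X]}{L(X)},\tag{13}$$

where the parameter $X$ runs from $X_1=0.7832$ to $X_0=\gamma/(1+\kappa)=0.9020$, and

$$L(X)=\kappa(1+\kappa)eX^3-3\gamma\kappa eX^2+3\gamma(\gamma-1)X-\frac{\gamma(\gamma-1)}{2b^2}.$$

These points form two lines, with the following properties.

(i) Every isobar with $p>0$ has exactly one extremum, a maximum, which lies on the main line.

(ii) There is a pressure $p_2<0$ such that isobars with $p_2<p<0$ have no extremum in either phase.

(iii) Every isobar with $p<p_2$ has exactly one extremum, a maximum with $h_2<0$. These maxima form a second line, which ends on the coexistence line at $p_2$.

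(iv) At $s=0$ the two lines become a symmetric pair with $h_2<0$, and (Z) holds.

The second line, which Ref. [5] reports at zero slope, is thus present at every slope.

*Reduction to a cubic.* Let $A(m,h_2)=mh_1-\psi$, so that $A_m=h_1$, and let $w=1-eq$. From $h_2=r-b^2m^2r^{1-2\beta}$ we get

$$(\partial r/\partial h_2)_m=1/w,\qquad(\partial r/\partial m)_{h_2}=2b^2\theta r^{1-\beta}/w .$$

Differentiating $A_m=mr^\gamma-m^3r^{\gamma-2\beta}$ gives

$$A_{mm}=r^\gamma(1+\kappa q),\qquad A_{m2}=\gamma\theta r^{\Delta-1},\qquad A_{22}=-\frac{\gamma(\gamma-1)}{2\alpha b^2}r^{-\alpha}.$$

The last expression follows by integrating $A_{m22}$ over $m$, with homogeneity and analyticity at $h_2=0$ fixing the constant. The third derivatives are

$$wA_{mmm}=(1+\kappa)(3+\kappa eq)\,\theta r^{\gamma-\beta},\qquad wA_{mm2}=\gamma(1+\kappa eq)\,r^{\gamma-1},$$

$$wA_{m22}=\gamma(\gamma-1)\,\theta r^{\Delta-2},\qquad wA_{222}=\frac{\gamma(\gamma-1)}{2b^2}\,r^{-1-\alpha}.$$

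These formulas also confirm Eq. (5).

Along an isobar, $v=dm/dh_2$ obeys $A_{mm}v+A_{m2}=-s$, and $g_{tt}=A_{mm}v^2-A_{22}$. Differentiating both relations and eliminating $dv/dh_2$ gives

$$F_3=-\left(A_{mmm}v^3+3A_{mm2}v^2+3A_{m22}v+A_{222}\right).$$

For $\theta\ne0$ put $v=-Xr^{\beta-1}/\theta$. The relation for $v$ becomes the first two equations in (13), and

$$F_3=-\frac{r^{-1-\alpha}}{qw}\,G(X,q),\qquad G=3X^2[\gamma-(1+\kappa)X]-qL(X).\tag{14}$$

The cubic $G$ is linear in $q$, which gives the third equation in (13). At $\theta=0$ there is no extremum, as shown in Sec. III.

*Uniqueness of the root.* We have $G=(1-q)G(X,0)+qG(X,1)$, with

$$G(X,0)=3(1+\kappa)X^2(X_0-X),\qquad G(X,1)=(X_1-X)(4.364X^2-0.957X+0.139).$$

The last factor has no real zero. Hence for $0<q\le1$ we have $G>0$ when $X<X_1$ and $G<0$ when $X\ge X_0$.

On $[X_1,X_0]$ the functions $L$, $-G_X(X,0)$, and $-G_X(X,1)$ are increasing. Their end values give

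$$0.300\le L\le0.336,\qquad1.75\le-G_X\le3.65 .$$

There is thus a single real root $X(q)$, which is simple and satisfies $0.082\le-X'(q)\le0.192$. It follows that

$$0.98\le n\equiv-N'(q)=\gamma-\kappa X-(1+\kappa q)X'\le1.22.\tag{15}$$

So $N$ decreases from $0.902$ at $q=0$ to $-0.163$ at $q=1$, and has one zero, $q_C\approx0.856$.

Since $N(1/b^2)\ge(1+\kappa/b^2)X_1-\gamma/b^2>0.08$, we have $q_C>1/b^2$. At $s=0$ the extrema require $N=0$, so they lie at $\theta=\pm\sqrt{q_C}$, where $h_2<0$. This proves (iv).

For $s>0$, Eq. (13) requires $\theta$ and $N$ to have the same sign. The main line is $0<\theta<\sqrt{q_C}$, and the second line is $-1\le\theta<-\sqrt{q_C}$.

*Counting the maxima.* On both lines

$$(1+sc)\,p=s\,r\,U,\qquad U=\frac{q(1-q)}{N}+1-b^2q,\qquad\frac{d\ln r}{dq}=\frac1{\Delta-1}\left(\frac1{2q}+\frac nN\right).$$

On the main line, Eq. (15) gives $0<N\le0.903(1-q)$. Hence $U\ge1-0.255q$ and $N\,d\ln r/dq\ge1.73$. Also

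$$NU'=1-2q+\frac{nq(1-q)}{N}-b^2N\ge-0.23+0.31q .$$

Adding the two contributions gives $(N/r)\,d(rU)/dq\ge1.50-0.14q>0$. So $p$ increases strictly from $0$ to $\infty$ along the main line.

On the second line $U<0$, and $|p|$ is proportional to $rq(1-q)/|N|+r(b^2q-1)$. Put $z=q-q_C$, so that $0<z<0.266$. Equation (15) gives $n/|N|\ge0.80/z$, and $1/(2q)<0.69$. Therefore $r$ decreases with $q$, and so does the first term. For the second term,

$$\frac{d}{dq}\ln[r(b^2q-1)]\le1.23-\frac{1.41}{z}+\frac1z<0 .$$

So $p$ increases strictly from $-\infty$ to its value $p_2$ at $\theta=-1$.

Each isobar therefore meets the locus at most once, and does so transversally. Since the root is simple, $F_3$ changes sign at the crossing. The part of the isobar above the crossing avoids the coexistence line, and $F_3<0$ at high temperature. The crossing is thus a maximum, which proves (i)-(iii).

### B. Isothermal compressibility $K_T$

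The same parametrization gives the other loci, exactly for $c=0$ and to leading order in $s$ otherwise. The extrema of $VK_T\propto1/A_{mm}$ satisfy $A_{mmm}v+A_{mm2}=0$. They are given by the first two equations in (13), with

$$X=\frac{\gamma(1+\kappa eq)}{(1+\kappa)(3+\kappa eq)}.\tag{16}$$

Here $X<0.34$ and $0<X'<0.04$. So $N$ again decreases, from $0.301$ to $-0.780$, and vanishes at $q_K\approx0.276$. There are two $K_T$ lines for every $s>0$. One starts at the LLCP and the other on the coexistence line. For $r\gg\varepsilon$ they approach the symmetric pair $\theta=\pm\sqrt{q_K}$ seen in Ref. [5]. The line of density maxima is $v=0$, that is, $X=0$.

Table I lists the special points of these curves.

**TABLE I.** Values of the closed forms (13) and (16), in the units of Eq. (12), with $\varepsilon=s^{1/(\Delta-1)}$.

| Point | $q$ | $h_2/\varepsilon$ | $(1+sc)p/(s\varepsilon)$ |
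|---|---|---|---|
| Highest point of the main $C_P$ line | 0.62 | 1.12 | 7.8 |
| Main $C_P$ line crosses $h_2=0$ | 0.735 | 0 | 38.7 |
| End of the second $C_P$ line | 1 | −8.9 | −8.9 |
| End of the second $K_T$ line | 1 | −0.56 | −0.56 |
| End of the line of density maxima | 1 | −0.25 | −0.25 |

In these units $\Gamma=1$ and $B=(b^2-1)^{-\beta}$. The amplitude in Eq. (11) is therefore $\mathcal A=1.12\,(b^2-1)^{-\beta/(\Delta-1)}\approx2.0$.

## V. LOCATING THE WIDOM LINE

We return to the general fluid of Eq. (3), with any slope. The extrema of $K_T$ along isotherms survive at $s=0$, but they are displaced from the Widom line. To first order in $j$ and $c$, the maximum of $g_{pp}$ multiplied by a power of the density lies at

$$h_1\simeq-\frac{(3j+k_0)\psi_{11}^2+3c\,\psi_{112}}{\psi_{1111}},\tag{17}$$

where the constant $k_0$ depends on that power. The two terms are of order $t^{2-\alpha}=t^{1.89}$ and $t^{2\Delta-1}=t^{2.13}$. The optimal locus of Ref. [11] removes the first, but the second remains.

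A linear change of the $T$-$P$ plane can give the coexistence line any slope. We therefore use a criterion that is unchanged by such maps. It combines the determination of mixed fields by symmetry, introduced for finite-size distributions by Bruce and Wilding [16], with the classical use of midpoints of parallel chords in affine geometry [17].

### A. Construction

Choose a state $(T_0,P_0)$ and a straight line $\ell$ through it in the $T$-$P$ plane. Let $\xi$ be a linear coordinate on $\ell$ that vanishes at the chosen state. The gap between $\mu$ and its tangent is

$$W(\xi)=-\int_0^\xi\left[(V-V_0)\,dP-(S-S_0)\,dT\right]\ge0 .$$

For a level $\eta>0$, let $\xi_\pm(\eta)$ be the two solutions of $W=\eta$. At fixed $T_0$, adjust $P_0$ and the direction of $\ell$ until

$$\frac{\xi_+(\eta_1)+\xi_-(\eta_1)}{\eta_1}=\frac{\xi_+(\eta_2)+\xi_-(\eta_2)}{\eta_2}=\frac{\xi_+(\eta_3)+\xi_-(\eta_3)}{\eta_3}.\tag{18}$$

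The midpoints of three parallel chords of $W$ then lie on a straight line through its minimum. No mixing coefficient or scaling function is needed.

Let the isotherm $T_0$ meet the Widom line at pressure $P_W$ and thermal field $h_2=\tau$, which is of order $t$. In the units of $g$, take $\eta_i=y_i\tau^{2-\alpha}[1+o(1)]$ with fixed $y_i>0$. Fixed multiples of the height times the squared width of the $K_T$ peak have this form, so $T_c$ need not be known.

The result is as follows. For all triples $(y_1,y_2,y_3)$ outside a closed set of measure zero, and for small $\tau$, Eq. (18) has a solution with

$$P_0-P_W=O\!\left(\tau^{\Delta+\theta_5}\right),\qquad\Delta+\theta_5\approx3.0 .\tag{19}$$

The bound is uniform in $s$, including $s=0$. The solution is unique among states with $|h_1|/\tau^\Delta$ and lines with $\tau^{\Delta-1}|dh_2/dh_1|$ below a fixed small constant. If the fields (2) are linear and $R_o=0$, then $P_0=P_W$ exactly, even with pressure mixing.

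### B. Derivation

*Scaled coordinates.* Let $H_i$ be the linearization of $h_i-h_i^*$ at the state $(T_0,P_W)$, where $h_i=h_i^*$. The variables

$$(x,u,y)=\left(H_1/\tau^\Delta,\;H_2/\tau,\;H_3/\tau^{2-\alpha}\right)$$

are affine coordinates on the space of $(T,P,\mu)$. The nonlinear parts of the three scaled fields are of order $\tau^{2-\Delta}$, $\tau$, and $\tau^\alpha$. Near the line $u=0$ the equilibrium surface therefore converges, with its derivatives, to $y=\psi(x,1+u)-\psi(0,1)$.

By Eq. (2), the $\mu$ axis has direction $\mathbf n=(n_1,n_2,1)$ with $n_1=O(\tau^\beta)$ and $n_2=O(\tau^{1-\alpha})$. On the isotherm $T_0$ we have $u=O(\tau^{\Delta-1})$.

We label the trial state by its coordinate $x_0$. We label the line $\ell$ by $\omega$, where the plane that contains $\ell$ and the $\mu$ axis is spanned by $(1,\omega,0)$ and $\mathbf n$. Points of this plane are displaced from the trial state by $\xi(1,\omega,0)+\zeta\mathbf n$. Up to a constant factor, $W$ is the gap between the section $\zeta(\xi)$ and its tangent.

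Let $\Phi_\tau(x_0,\omega)$ be the pair of differences between the three members of Eq. (18), in scaled units. As $\tau\to0$, $\Phi_\tau$ and its first derivatives converge near $(0,0)$ to those of a limit $\Phi_0$, for which $\zeta=\psi(x_0+\xi,1+\omega\xi)-\psi(x_0,1)$.

*The limiting equations are nondegenerate.* Put $Y(x)=\psi(x,1)-\psi(0,1)$, and define the odd functions

$$f_1=Y'(x)-xY''(0),\qquad f_2=x[\psi_2(x,1)-\psi_2(0,1)],\qquad f_3=Y(x)Y'(x).$$

To first order in $x_0$ and $\omega$, the limiting gap is $W=Y+x_0f_1+\omega f_2$. The $i$th member of Eq. (18) is then $-2(x_0f_1+\omega f_2)/f_3$, evaluated at the point $x_i>0$ where $Y(x_i)=y_i$. The Jacobian of $\Phi_0$ at the origin is thus invertible exactly when $\det[f_k(x_i)]\ne0$.

By Eqs. (4) and (5), the three functions grow at large $x$ as nonzero multiples of

$$x,\qquad x^{1+(1-\alpha)/\Delta},\qquad x^{1+2\beta/\Delta}.$$

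These powers are distinct, because $1-\alpha-2\beta=\gamma-1\ne0$. The functions are therefore linearly independent, and the determinant is an analytic function of $(x_1,x_2,x_3)$ that is not identically zero. Its zeros form the excluded set of levels.

*The Widom line almost solves the equations.* Set $x_0=\omega=0$. On this plane $(x,u,y)=(\xi+n_1\zeta,\,n_2\zeta,\,\zeta)$. Hence $H_1=O(\tau^\Delta)$, while $H_2$ and $H_3$ are $O(\tau^{2-\alpha})$. The fields on the plane are

$$\frac{h_1}{\tau^\Delta}=x+O(\tau^\Delta),\qquad\frac{h_2}{\tau}=1+n_2y+O(\tau^{2\Delta-1}),$$

$$\frac{h_3-h_3^*}{\tau^{2-\alpha}}=y+k_1\tau^\gamma x^2+O(\tau^\Delta),$$

with a bounded coefficient $k_1$. The curvature of the coexistence line has dropped out of the leading terms, because the thermal field is almost constant on this plane.

Let $\Psi$ be $\psi+R_e$ in scaled units. The scaled $R_o$ is $O(\tau^{\theta_5})$, and $\theta_5<\Delta<2\Delta-1$. The section and its slope therefore differ by $O(\tau^{\theta_5})$ from those of the curve

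$$y+k_1\tau^\gamma x^2=\Psi(x,1+n_2y)-\Psi(0,1).\tag{20}$$

This curve is exactly even in $x$. Its tangent at the origin is $y=0$, and its chord at level $y$ has end points $\pm x$. Since $\xi=x-n_1y$, we get $\xi_++\xi_-=-2n_1y$ at every level, so Eq. (18) holds exactly for it. Consequently $\Phi_\tau(0,0)=O(\tau^{\theta_5})$.

The inverse function theorem now gives a unique zero of $\Phi_\tau$ in a fixed neighborhood of the origin, with $|x_0|+|\omega|=O(\tau^{\theta_5})$. Along the isotherm $P_0-P_W=O(\tau^\Delta x_0)$, which proves Eq. (19). The slope enters only through the uniformly invertible linear part of Eq. (2), so the bound is uniform in $s$. With linear fields and $R_o=0$, Eq. (20) is exact and the zero is at $x_0=\omega=0$.

The order $\tau^{\Delta+\theta_5}$ is the one at which the Ising symmetry itself fails. The odd correction moves the coexistence line off $h_1=0$ at this order [11], and it can shift the maximum of the correlation length by the same amount.

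## VI. SUMMARY AND CONCLUSIONS

We have shown that the loss of the $C_P$ maxima at a horizontal coexistence line is the end point of a universal crossover. For every small nonzero slope, the maxima start along the Widom line and turn back at the temperature given by Eq. (11). Halving the slope shrinks this temperature range by a factor of $3.4$. This accounts qualitatively for the Jagla-model observations of Ref. [5], in which the $C_P$ line first becomes vertical and then leaves the accessible region. In the linear scaling theory the whole locus is given by Eq. (13), and the number of maxima on each isobar is known.

The Widom line can nevertheless be recovered from thermodynamic data at any slope. Equation (18) removes field mixing, pressure mixing, and the leading effects of curvature and background together. It raises the convergence exponent from $1.89$, or $2.13$ for the optimized locus, to about $3.0$.

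These results rest on the complete scaling hypothesis. Equation (11) also uses (Z), which we have proved only for the linear model, and the value $\mathcal A\approx2.0$ belongs to that model. Equation (19) is asymptotic, and its derivation requires $\gamma\ne1$, so it does not cover classical equations of state. We have not studied the sensitivity of Eq. (18) to statistical noise. The modified Jagla models, with their accessible LLCP and adjustable slope, would be a natural test.
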